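\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary proof of Ye's slope bounds\\ for definite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
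\maketitle

\begin{abstract}
Ye proved lower and upper bounds of order $x^{1+\frac2{n(n-1)}}$ for the Newton polygon of $U_p$ on a definite unitary group of rank $n$, with control of the constants near the boundary of weight space. We give a short proof of both. The lower bound follows by convexity from the elementary estimate at the center of weight space. For the upper bound we factor a Hecke operator into sums of $p$ terms and invert each factor by an identity between $2\times2$ matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and statement of main theorem}

Near the boundary of weight space, the slopes on the eigencurve of Coleman and Mazur \cite{CM} shrink in proportion to the valuation of the weight parameter. Buzzard and Kilford \cite{BuKi} found this behavior for $p=2$ and tame level $1$. Liu, Wan, and Xiao \cite{LWX} established it for definite quaternion algebras by trapping the Newton polygon of $U_p$ between two bounds. Ye \cite{Ye} then obtained bounds of both kinds for definite unitary groups of every rank. Our purpose is to prove her theorem by elementary means.

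Let $p$ be any prime, put $q=p$ for odd $p$ and $q=4$ for $p=2$, and normalize $v(p)=1$ and $|p|=1/p$. Let $n\ge2$ and
\[
D=\frac{n(n-1)}2 .
\]
Let $G/\Q$ be a unitary group with $G(\R)$ compact and $G(\Q_p)\cong GL_n(\Q_p)$. The level is as in \cite{Ye}: it is $\U=I\times\U^p$, where $I\subset GL_n(\Z_p)$ is the group of matrices that are upper triangular modulo $p$, and it is neat, meaning that $G(\Q)$ meets every conjugate of $\U$ trivially. Let $h$ be the cardinality of the finite set $G(\Q)\backslash G(\A_f)/\U$.

A \emph{weight} is a continuous character $w=(w_1,\dots,w_{n-1})\colon(\Z_p^\times)^{n-1}\to\C_p^\times$. Its coordinates are $T_i(w)=w_i(\exp q)-1$. We write $\NP_w$ for the function whose graph is the Newton polygon of $\det(1-XU_p)$ on $p$-adic automorphic forms of weight $w$ and level $\U$; the definitions are recalled in Section~\ref{forms}. The conductor $\cond(\psi)$ of a finite order character of $\Z_p^\times$ is the least $c\ge1$ with $\psi(1+p^c\Z_p)=1$.

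\begin{thm}[{\cite[Theorem 1.1.2]{Ye}}]\label{main}
\leavevmode
\begin{enumerate}
\item\label{lower} There are $A_1,C>0$, depending only on $n,p,h$, such that if $|T_i(w)|>1/p$ for all $i$, then
\[
\NP_w(x)\ge\bigl(A_1x^{1+1/D}-C\bigr)\min_i v(T_i(w))\qquad(x\ge0).
\]
\item\label{upper} Let $w_i(b)=b^{t_i}\chi_i(b)$, with integers $t_1\ge\dots\ge t_{n-1}\ge t_n=0$ and finite order characters $\chi_i$ of conductors $c_i$. Assume $\cond(\chi_i\chi_j^{-1})=\max(c_i,c_j)$ for $i\ne j$. List $c_1,\dots,c_{n-1}$ as $c_{(1)}\le\dots\le c_{(n-1)}$, and put
\[
j(\chi)=\sum_{i=1}^{n-1}i\,(c_{(i)}-1),\quad
d_t=\prod_{i<j\le n}\frac{t_i-t_j+j-i}{j-i},\quad
l(t)=\sum_{i<j\le n}(t_i-t_j+j-i).
\]
Then $\NP_w$ has at least $m_w:=hp^{j(\chi)}d_t$ slopes that are at most $l(t)$, counted with multiplicity. Hence $\NP_w(m_w)\le m_w\,l(t)$.

Suppose also that $t_i-t_{i+1}\ge\epsilon(t_j-t_{j+1})$ for some $\epsilon>0$ and all $i\ne j$. Then
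\[
m_w\,l(t)\le A_2\Bigl(\prod_{i=1}^{n-1}v(T_{(i)})^{i/D}\Bigr)m_w^{1+1/D}
\le A_2\max_i v(T_{(i)})\,m_w^{1+1/D},
\]
where $A_2$ depends only on $n,h,\epsilon$. Here the $T_{(i)}$ are the numbers $\chi_i(\exp q)-1$, or alternatively the numbers $T_i(w)$, listed in the order of the $c_{(i)}$.
\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{Ye} asks only for some polynomial $d_t$ of degree $D$ and some $l(t)$ of degree one. Our $h$ and $d_t$ are the ones in Ye's proof. For $n=2$ our $l(t)$ is $t_1+1$, the usual bound $k-1$ in weight $k=t_1+2$. For every $n$, the constant function has slope exactly $l(0)$.
\end{rem}

The only earlier proof of Theorem~\ref{main} that we know is Ye's. Its first half uses the distribution modules of Johansson and Newton \cite{JN}, which extend over the boundary of weight space. Its second half passes to automorphic representations. It uses Roche's theorems on principal series types and their Hecke algebras \cite{Roche}, Casselman's canonical lifting \cite{Cas}, Emerton's locally analytic Jacquet functor \cite{Em} with Loeffler's comparison theorem \cite{Loe}, and companion forms. None of these is needed below. We use Serre's basic facts on Fredholm determinants \cite{Serre} and textbook facts on algebraic representations of $GL_n$, and we state them where they occur.

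For other lower bounds on slopes, see Chenevier \cite{Che}, Wan, Xiao, and Zhang \cite{WXZ}, Birkbeck \cite{Bir}, and Kotelnikova \cite{Kot}. Diao and Yao \cite{DY} extend the method of \cite{LWX} to the full eigencurve.

\subsection{Proof outline}

For Part~\ref{lower}, we regard each coefficient of $\det(1-XU_p)$ as a power series in the $T_i$. It is bounded by $1$ on all of weight space. On a small central polydisc it is highly divisible by $p$, because $U_p$ improves the radius of analyticity. This is the standard estimate of Dwork and Serre, used also in \cite{Che,WXZ,Bir}. The observation here is that these two facts already imply the bound near the boundary, by the $p$-adic three circles inequality. That inequality takes one line, namely \eqref{circles} below.

For Part~\ref{upper}, we start as Ye does from the classical forms of Roche's level $(J,\chi)$. They form a space of dimension $m_w$. There are then three steps.
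\begin{enumerate}
\item We place $J$ in a family of groups $J_x$, $x\in\R^n$, which changes only when $x$ crosses a wall. A calculation in $SL_2$ shows that the trace across one wall has a left inverse with denominator $p$.
\item The Hecke operator at level $J$ is a translation followed by $\sum_{i<j}(j-i)$ such traces. Adding up the denominators shows at once that its slopes are finite and at most $l(t)$.
\item Averaging over the upper unipotent subgroup of $GL_n(\Z_p)$ embeds the space in the $p$-adic forms of weight $w$.
\end{enumerate}

Crossing one wall at a time is an old idea. It goes back to Iwahori and Matsumoto \cite{IM}, and the invertibility of such averaging operators is a theme of Howlett and Lehrer \cite{HL} and Dat \cite{Dat}. Families of types indexed by generic points of an apartment are used by Adler, Fintzen, Mishra, and Ohara \cite{AFMO} and by Nie \cite[\S4]{Nie}. Without the bound on denominators, Steps 2 and 3 are known properties of covers \cite{BK,Roche}, and the argument for Step 3 is that of Jacquet and Casselman \cite{Cas}. For $n=2$, Step 1 is the Atkin--Lehner relation. What we add is to move a $p$-adic norm, of the kind introduced by Goldman and Iwahori \cite{GI}, along with the point $x$. The wall crossings then bound the slopes directly.

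\section{Organization}

Section~\ref{forms} recalls $p$-adic automorphic forms and $U_p$. Section~\ref{localg} carries out the three steps above. Section~\ref{bounds} proves Theorem~\ref{main}. The lower bound, in Section~\ref{lowerproof}, does not depend on Section~\ref{localg}.

\section{$p$-adic automorphic forms for definite unitary groups}\label{forms}

We discuss weights in Section~\ref{weights}, forms in Section~\ref{spaces}, and $U_p$ in Section~\ref{up}. The objects are those of \cite{Che,Ye}, written as scalar valued functions on
\[
Y=G(\Q)\backslash G(\A_f)/\U^p .
\]
All we use about $Y$ is that $GL_n(\Q_p)$ acts on it on the right, and that $I$ acts freely with $h$ orbits. For a function $F$ on $Y$ put $(gF)(y)=F(yg)$. Let $B=TN$ be the upper triangular Borel subgroup. We view a weight as a character of $B(\Z_p)$, with $w_n=1$.

\subsection{Weight space}\label{weights}

Fixing $w$ on the torsion of $(\Z_p^\times)^{n-1}$ singles out a component of weight space, an open unit polydisc with coordinates $T_i$. For rational $r>0$, let $R_r$ be the ring of power series over $\Q_p$ that converge where all $v(T_i)\ge r$. It has the Gauss valuation
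\[
v\Bigl(\sum_\mu b_\mu T^\mu\Bigr)=\min_\mu\bigl(v(b_\mu)+r|\mu|\bigr).
\]
In this section, either $R=\C_p$ and $w$ is a weight, or $R=R_r$ and $w$ is the universal character of the component. Let $R^\circ$ be the unit ball of $R$. Angle brackets denote rings of power series whose coefficients tend to $0$.

For $p^k\ge q$, call $w$ \emph{$k$-analytic} if each $w_i(1+p^kZ)$ is given by a series in $R^\circ\inn{Z}$. We have
\[
w_i(1+p^kZ)=\sum_{j\ge0}\binom{p^{-k}\log(1+p^kZ)}{j}S_i^j,\qquad S_i=(1+T_i)^{p^k/q}-1 .
\]
Since $p^{-k}\log(1+p^kZ)\in\Z_p\inn Z$ and $v(j!)\le j/(p-1)$, the character is $k$-analytic as soon as all $v(S_i)>1/(p-1)$. This holds for all large $k$. It holds already for $p^k=q$ if all $v(T_i)>1/(p-1)$.

\subsection{Spaces of forms}\label{spaces}

Let $\bar n(z)$ be the lower unipotent matrix with entries $z=(z_{ij})_{i>j}$. Let $I_k\subset I$ be the subgroup of matrices that are upper triangular modulo $p^k$. Each $g\in I_k$ is uniquely $g^-g^+$ with $g^-\in\bar n(p^k\Z_p^D)$ and $g^+\in B(\Z_p)$.

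For $k$-analytic $w$, let $\Sp_{w,k}$ be the space of $F\colon Y\to R$ such that $bF=w(b)F$ for $b\in B(\Z_p)$ and
\[
F_y(z):=F(y\,\bar n(p^kz))\quad\text{lies in }R\inn z\text{ for every }y\in Y .
\]
The norm of $F$ is the supremum of the Gauss norms of the $F_y$. Setting $\tilde F(y)(g)=F(yg)$ for $g\in I$ gives the usual description of these forms, as functions with values in a locally analytic induction of $w$ to $I$.

If $\gamma\in I_k$ and $g=\gamma\,\bar n(p^kz)$, then
\begin{equation}\label{gauss}
g^-=\bar n(p^kz')\ \text{ with }z'\in\Z_p\inn z^D,\qquad w(g^+)\in R^\circ\inn z .
\end{equation}
Indeed $g(\gamma^+)^{-1}$ lies in the group $1+p^kM_n(\Z_p\inn z)$, and Gaussian elimination factors it inside that group. Since $F_{y\gamma}(z)=w(g^+)F_y(z')$, analyticity and the norm can be read off from one $y$ in each $I_k$-orbit. Thus $\Sp_{w,k}$ is isometric to $hp^{(k-1)D}$ copies of $R\inn z$, and the monomials in these copies form an orthonormal basis.

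\subsection{The operator $U_p$}\label{up}

Put $a=(n-1,\dots,1,0)$ and $u=\diag(p^{a_1},\dots,p^{a_n})$. Then $IuI=\coprod_\nu\nu uI$, where $\nu$ runs over $N(\Z_p)/uN(\Z_p)u^{-1}$. The double coset operator $U_p$ is defined by
\[
(U_p\tilde F)(y)(g)=\sum_\nu\tilde F(y\nu u)\bigl(u^{-1}\nu^{-1}g\bigr).
\]
Here each $\tilde F(y)$ is extended to $IB(\Q_p)$ so as to be right invariant under $N(\Q_p)$ and under diagonal matrices of powers of $p$. In terms of $F$ this reads
\begin{equation}\label{upformula}
(U_pF)(yg)=\sum_\nu w\bigl((\nu^{-1}g)^+\bigr)\,F\bigl(y\nu u\cdot u^{-1}(\nu^{-1}g)^-u\bigr)\qquad(g\in I).
\end{equation}
Taking $g=1$ gives $U_pF=\sum_\nu\nu uF$.

\begin{lem}\label{rows}
Let $w$ be $k$-analytic. In the matrix of $U_p$ on $\Sp_{w,k+1}$, a row indexed by a monomial of degree $s$ has all its entries in $p^sR^\circ$.
\end{lem}

\begin{proof}
Put $g=\bar n(p^kz)$ in \eqref{upformula} and apply \eqref{gauss} with $\gamma=\nu^{-1}$. For $i>j$, the $(i,j)$ entry of $u^{-1}\bar n(p^kz')u$ is $p^{k+i-j}z'_{ij}\in p^{k+1}\Z_p\inn z$. So $U_p$ maps $\Sp_{w,k+1}$ to $\Sp_{w,k}$ with norm at most $1$. The inclusion of $\Sp_{w,k}$ in $\Sp_{w,k+1}$ replaces $F_y(z)$ by $F_y(pz)$, which multiplies the coefficients of degree $s$ by $p^s$.
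\end{proof}

In particular $U_p$ is completely continuous. For $R=\C_p$ write
\[
\det(1-XU_p\mid\Sp_{w,k+1})=\sum_{m\ge0}P_m(w)X^m .
\]
We use three facts about completely continuous operators \cite[Proposition 7, its Corollary 2, and Proposition 12]{Serre}. First, $(-1)^mP_m(w)$ is the sum of the principal $m\times m$ minors. Second, $\det(1-X\alpha\beta)=\det(1-X\beta\alpha)$ if $\alpha$ is completely continuous and $\beta$ is continuous. By the factorization in the last proof, $P_m(w)$ is therefore independent of $k$. Third, for $\lambda\ne0$ the order of vanishing at $X=\lambda^{-1}$ is the dimension of the generalized $\lambda$-eigenspace.

The polygon $\NP_w$ is the lower convex hull of the points $(m,v(P_m(w)))$. By the third fact, its slopes are the valuations of the nonzero eigenvalues of $U_p$, with multiplicity.

\section{Locally algebraic weights}\label{localg}

Fix $w$ as in Part~\ref{upper} of Theorem~\ref{main}. Sections~\ref{groups} and~\ref{classical} define a family of levels and the classical forms of those levels. Section~\ref{walls} bounds their slopes, and Section~\ref{embedding} embeds them in $\Sp_{w,k}$. Put $\chi_n=1$, $c_n=1$, and $c_{ij}=\cond(\chi_i\chi_j^{-1})$. Thus $c_{ii}=1$, and $c_{ij}=\max(c_i,c_j)$ for $i\ne j$.

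\subsection{The subgroups $J_x$}\label{groups}

For $x\in\R^n$ put
\[
\alpha_{ij}(x)=x_i-x_j+\tfrac12(c_{ij}-1),\qquad f_{ij}(x)=\lceil\alpha_{ij}(x)\rceil .
\]
A \emph{wall} is a hyperplane $\alpha_{ij}=f$ with $i<j$ and $f\in\Z$. A point is \emph{generic} if it lies on no wall. At a generic point,
\[
f_{ii}=0,\qquad f_{ik}\le f_{ij}+f_{jk},\qquad f_{ij}+f_{ji}=c_{ij}\quad(i\ne j).
\]
For generic $x$ define
\[
J_x=\{g\in M_n(\Q_p): v(g_{ij})\ge f_{ij}(x)\text{ and }g_{ii}\in\Z_p^\times\text{ for all }i,j\},\qquad N_x=J_x\cap N(\Q_p).
\]

\begin{lem}\label{group}
$J_x$ is a compact open subgroup of $GL_n(\Q_p)$, and $\chi(g)=\prod_i\chi_i(g_{ii})$ is a character of it.
\end{lem}

\begin{proof}
The conditions $v(g_{ij})\ge f_{ij}$ define a $\Z_p$-order. On it $g\mapsto g_{ii}\bmod p^{c_i}$ is a ring homomorphism, because $f_{ij}+f_{ji}\ge c_i$ for $j\neq i$. So it suffices to show that each $g\in J_x$ is a unit of the order. In the expansion of $\det g$, a permutation $\pi\ne1$ contributes a term of valuation at least $\sum_if_{i\pi(i)}>\sum_i(x_i-x_{\pi(i)})=0$. Hence $\det g\in\Z_p^\times$, and $g^{-1}\in\Z_p[g]$ by Cayley--Hamilton.
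\end{proof}

The Haar measures of $GL_n(\Q_p)$ and $N(\Q_p)$ are $|\det g|^{-n}\prod dg_{ij}$ and $\prod_{i<j}dg_{ij}$. So all the indices below can be computed entry by entry.

Fix a point $o$ with $0<o_1<\dots<o_n<\frac12$ and with $1,o_1,\dots,o_n$ linearly independent over $\Q$. For $i<j$ we have $f_{ij}(o)=\lfloor c_{ij}/2\rfloor$ and $f_{ji}(o)=\lceil c_{ij}/2\rceil$. Thus $J_o$ is the group $J$ of \cite{Roche,Ye}. It lies in $I$, with index
\[
p^{\sum_{i<j}(c_{ij}-1)}=p^{j(\chi)} .
\]

\subsection{Classical forms of level $J_x$}\label{classical}

Let $W$ be the irreducible algebraic representation of $GL_n$ over $\C_p$ of highest weight $t$, and let $e_t$ be a highest weight vector. Weyl's formula gives $\dim W=d_t$. The lowest weight is $t^-=(t_n,\dots,t_1)$, so every weight $\mu$ of $W$ satisfies $\inn{\mu,a}\ge\inn{t^-,a}$. Moreover $W$ has a basis $\mathcal E$ of weight vectors in which the matrix coefficients are polynomials over $\Z$ \cite[Chapter 8]{Ful}. Write $\mu(e)$ for the weight of $e\in\mathcal E$.

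Let $\mathscr B$ be the space of bounded functions $Y\to\C_p$, with the translation invariant valuation $v(F)=\inf_yv(F(y))$. The group $GL_n(\Q_p)$ acts on $V=\Hom_{\C_p}(W,\mathscr B)$ by $(g\phi)(e)=g(\phi(g^{-1}e))$. For generic $x$ put
\[
V_x=\{\phi\in V: g\phi=\chi(g)\phi\text{ for all }g\in J_x\}.
\]
Explicitly, the condition is
\begin{equation}\label{equivariance}
\phi(e)(yg)=\chi(g)\,\phi(ge)(y)\qquad(e\in W,\ y\in Y,\ g\in J_x).
\end{equation}
As $J_o$ is compact and acts freely on $Y$, an element of $V_o$ amounts to an arbitrary linear form on $W$ for each $J_o$-orbit. Therefore
\[
\dim V_o=hp^{j(\chi)}d_t=m_w .
\]

For every $x\in\R^n$, generic or not, define a valuation on the vector space $V$ by
\[
v_x(\phi)=\min_{e\in\mathcal E}\bigl(v(\phi(e))+\inn{\mu(e),x}\bigr).
\]
It is finite for $\phi\neq0$. Let $E_{ij}$ denote the matrix units.

\begin{lem}\label{norms}
For $\phi\in V$ and $x\in\R^n$ we have:
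\begin{enumerate}
\item[(a)] $v_x(g\phi)\ge v_x(\phi)$ if $g=1+bE_{ij}$ with $i\ne j$ and $v(b)\ge x_i-x_j$;
\item[(b)] $v_{x+a}(u\phi)=v_x(\phi)$;
\item[(c)] $v_{x-sa}(\phi)\le v_x(\phi)-s\inn{t^-,a}$ for $s\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $g^{-1}e$ is a $\Z$-linear combination of terms $b^ke'$, where $k\ge0$, $e'\in\mathcal E$, and $\inn{\mu(e'),x}=\inn{\mu(e),x}+k(x_i-x_j)$. Each satisfies $v(b^k\phi(e'))+\inn{\mu(e),x}\ge v_x(\phi)$. Part (b) holds because $u^{-1}e=p^{-\inn{\mu(e),a}}e$, and (c) because $\inn{\mu(e),a}\ge\inn{t^-,a}$.
\end{proof}

\subsection{Crossing walls}\label{walls}

\begin{lem}\label{onewall}
Let $x,x'$ be generic. Suppose that the segment between them meets just one wall $\alpha_{ij}=f$ (with $i<j$), at the point $\bar x$, and that $\alpha_{ij}(x)>\alpha_{ij}(x')$. Then the trace $A=\sum_{\nu\in N_{x'}/N_x}\nu$ maps $V_x$ to $V_{x'}$, and
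\[
v_{\bar x}(A\phi)\le v_{\bar x}(\phi)+1\qquad(\phi\in V_x).
\]
\end{lem}

\begin{proof}
Put $c=c_{ij}$ and $\psi=\chi_i^{-1}\chi_j$. The pair $(f_{ij},f_{ji})$ is $(f+1,c-1-f)$ at $x$ and $(f,c-f)$ at $x'$. The other exponents agree at $x$ and $x'$. Embed $SL_2$ in rows and columns $i,j$ by $\sm\alpha\beta\gamma\delta\mapsto\sm\alpha{p^f\beta}{p^{-f}\gamma}\delta$, and consider the images of
\[
\xi(b)=\sm1b01,\qquad\eta(s)=\sm10s1,\qquad\tau(\delta)=\sm{\delta^{-1}}00\delta .
\]
A vector $\phi\in V_x$ is fixed by $\xi(p\Z_p)$ and $\eta(p^{c-1}\Z_p)$, and $\tau(\delta)\phi=\psi(\delta)\phi$ for $\delta\in\Z_p^\times$. Since $\bar x_i-\bar x_j=f-\frac12(c-1)$, Lemma~\ref{norms}(a) shows that elements of $\xi(\Z_p)$ and $\eta(p^{c-1}\Z_p)$ do not decrease $v_{\bar x}$.

The elements $\xi(0),\dots,\xi(p-1)$ lie in the kernel of $\chi$ and represent both $N_{x'}/N_x$ and $J_{x'}/(J_x\cap J_{x'})$. Hence $A=\sum_{b=0}^{p-1}\xi(b)$ maps $V_x$ to $V_{x'}$. Let $A'=\sum_s\eta(s)$, where $s$ runs over $p^{c-1}\{0,\dots,p-1\}$. We compute $A'A\phi$. The term $b=0$ gives $A'\phi=p\phi$. Now let $b$ be a unit.

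If $c\ge2$, use the identity
\[
\eta(s)\xi(b)=\xi(b/\delta)\,\tau(\delta)\,\eta(s/\delta),\qquad\delta=1+bs .
\]
As $\delta\equiv1\pmod p$, it gives $A'\xi(b)\phi=\sum_s\psi(1+bs)\,\xi(b)\phi$. This is $0$, because $1+bs$ runs over $(1+p^{c-1}\Z_p)/(1+p^c\Z_p)$, on which $\psi$ is nontrivial. So
\[
p\phi=A'A\phi .
\]

If $c=1$, put $\sigma=\sm01{-1}0=\eta(-1)\xi(1)\eta(-1)$ and use the identity
\[
\eta(s)\xi(b)=\sigma\,\xi(-s-b^{-1})\,\tau(b)\,\eta(b^{-1}).
\]
Summing over $s$ gives $A'\xi(b)\phi=\psi(b)\,\sigma A\phi$. So
\[
p\phi=\Bigl(A'-\sum_{b=1}^{p-1}\psi(b)\,\sigma\Bigr)A\phi .
\]
In both cases $p\phi$ is the image of $A\phi$ under an operator that does not decrease $v_{\bar x}$.
\end{proof}

Conjugation by $u$ takes $J_o$ to $J_{o+a}$ and preserves $\chi$, so $uV_o=V_{o+a}$. For $\phi\in V_o$ define
\[
\Theta\phi=p^{\inn{t,a}}\sum_{\nu\in N_o/N_{o+a}}\nu u\phi .
\]
The sum has $p^L$ terms, where $L=\sum_{i<j}(j-i)$.

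\begin{prop}\label{slopes}
$\Theta$ preserves $V_o$, and $v_o(\Theta\phi)\le v_o(\phi)+l(t)$. In particular $\Theta$ is injective, and all its eigenvalues have valuation at most $l(t)$.
\end{prop}

\begin{proof}
Move along the segment from $o+a$ to $o$. For $i<j$ the function $\alpha_{ij}$ decreases by $j-i$, so we cross $L$ walls in all. We cross them one at a time. Indeed, $\alpha_{ij}(o+sa)\in\Z$ forces $s\in\frac{o_j-o_i}{j-i}+\Q$, and these cosets are distinct for distinct pairs $i<j$. The sum over $N_o/N_{o+a}$ is the composite of the $L$ traces across these walls, so it maps $V_{o+a}$ to $V_o$.

Now carry the vector $u\phi$ along the segment, applying the trace at each wall and measuring with $v_x$ at the current point $x$. The initial value is $v_o(\phi)$, by Lemma~\ref{norms}(b). Each trace adds at most $1$, by Lemma~\ref{onewall}. The movements of $x$ together add at most $-\inn{t^-,a}$, by Lemma~\ref{norms}(c). Therefore
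\[
v_o(\Theta\phi)\le v_o(\phi)+L+\inn{t-t^-,a}.
\]
Finally $\inn{t-t^-,a}=\sum_i(n+1-2i)t_i=\sum_{i<j}(t_i-t_j)$.
\end{proof}

\subsection{Embedding in the space of $p$-adic forms}\label{embedding}

For a compact open subgroup $M\subset N(\Q_p)$, let $\av_M$ denote the average over $M$. We apply it only to functions fixed by an open subgroup of $N(\Q_p)$, so it is a finite average. For $m\geq0$,
\begin{equation}\label{absorb}
\av_Mu^m\av_{M'}=\av_Mu^m\qquad\text{if }u^mM'u^{-m}\subset M .
\end{equation}

\begin{prop}\label{embed}
For large $k$, the formula $\Phi(\phi)=\av_{N(\Z_p)}\phi(e_t)$ defines an injection $\Phi\colon V_o\to\Sp_{w,k}$ with $\Phi\Theta=U_p\Phi$.
\end{prop}

\begin{proof}
By \eqref{equivariance}, $\phi(e_t)$ is fixed by $N_o$, and $T(\Z_p)$ acts on it by $w$. So $B(\Z_p)$ acts on $\Phi(\phi)$ by $w$. Take $k\ge\max c_{ij}$ such that $w$ is $k$-analytic. Then $1+p^kM_n(\Z_p)$ lies in the kernel of $\chi$ on $J_o$. So for $\nu\in N(\Z_p)$,
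\[
\phi(e_t)\bigl(y\,\bar n(p^kz)\nu\bigr)=\phi\bigl(\nu^{-1}\bar n(p^kz)\nu\,e_t\bigr)(y\nu),
\]
which is a polynomial in $z$. Thus $\Phi(\phi)\in\Sp_{w,k}$.

The vector $e_t$ is fixed by $N$ and $ue_t=p^{\inn{t,a}}e_t$. Hence
\[
(\Theta\phi)(e_t)=p^L\av_{N_o}u\bigl(\phi(e_t)\bigr),\qquad\text{while}\qquad U_p=p^L\av_{N(\Z_p)}u .
\]
By \eqref{absorb}, both $\Phi(\Theta\phi)$ and $U_p\Phi(\phi)$ equal $p^L\av_{N(\Z_p)}u(\phi(e_t))$.

Suppose $\Phi(\phi)=0$, and choose $m\geq1$ with $u^mN(\Z_p)u^{-m}\subset N_o$. By \eqref{absorb} again,
\[
(\Theta^m\phi)(e_t)=p^{mL}\av_{N_o}u^m\bigl(\phi(e_t)\bigr)=p^{mL}\av_{N_o}u^m\Phi(\phi)=0 .
\]
So the linear map $\Theta^m\phi\colon W\to\mathscr B$ has nonzero kernel. This kernel is stable under $J_o$ by \eqref{equivariance}, and $J_o$ is Zariski dense in $GL_n$, so the kernel is $W$. Thus $\Theta^m\phi=0$, and $\phi=0$ by Proposition~\ref{slopes}.
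\end{proof}

\section{Bounds on the Newton polygon}\label{bounds}

Sections~\ref{lowerproof} and~\ref{upperproof} prove the two parts of Theorem~\ref{main} in turn.

\subsection{The lower bound}\label{lowerproof}

List the degrees of the monomials in $D$ variables, taking each monomial $hq^D$ times, as $s_1\le s_2\le\cdots$. Put $H(m)=s_1+\dots+s_m$.

\begin{thm}\label{hodge}
For every weight $w$ and every $m\ge0$,
\[
v(P_m(w))\ge\theta H(m),\qquad\text{where }\theta=\min\bigl\{1,\ (p-1)\min_iv(T_i(w))\bigr\}.
\]
\end{thm}

\begin{proof}
Work on the component containing $w$. Given $r>0$, choose $k$ so that the universal character over $R_r$ is $k$-analytic. By Lemma~\ref{rows}, the sum of the principal $m\times m$ minors of $U_p$ converges in $R_r^\circ$. Formula \eqref{upformula} commutes with evaluation at a weight, so this sum represents the function $(-1)^mP_m$ on the polydisc $v(T_i)\ge r$. Hence $P_m$ is a single power series $\sum_\mu b_\mu T^\mu$, and $v(b_\mu)+r|\mu|\ge0$ for all rational $r>0$.

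If $r>1/(p-1)$, we may take $p^k=q$. The rows in Lemma~\ref{rows} then have degrees $s_1,s_2,\dots$, so every $m\times m$ minor has valuation at least $H(m)$. Thus $v(b_\mu)+r|\mu|\ge H(m)$. Letting $r$ decrease to $0$ in the first estimate and to $1/(p-1)$ in the second, we get
\[
v(b_\mu)\ge0,\qquad v(b_\mu)+\frac{|\mu|}{p-1}\ge H(m).
\]
Consequently every term of $P_m(w)$ satisfies
\begin{equation}\label{circles}
v\bigl(b_\mu T(w)^\mu\bigr)\ge\theta\,v(b_\mu)+\theta\,\frac{|\mu|}{p-1}\ge\theta H(m).
\end{equation}
The same bound therefore holds for their sum.
\end{proof}

\begin{proof}[Proof of Part~\ref{lower} of Theorem~\ref{main}]
At most $(s+1)^D$ monomials have degree $\le s$. So $j\le hq^D(s_j+1)^D$, that is, $s_j\ge q^{-1}(j/h)^{1/D}-1$. Summing over $j$ gives
\[
H(m)\ge2A_1m^{1+1/D}-m\ge A_1m^{1+1/D}-C,
\]
where
\[
A_1=\frac{D}{2(D+1)\,q\,h^{1/D}},\qquad C=\max_{x\ge0}\bigl(x-A_1x^{1+1/D}\bigr).
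\]
If all $|T_i(w)|>1/p$, then $\theta\ge\min_iv(T_i(w))$. Since $H(m)\ge0$, Theorem~\ref{hodge} puts every point $(m,v(P_m(w)))$ on or above the stated curve. The curve is convex, so the same holds for $\NP_w$.
\end{proof}

\subsection{The upper bound}\label{upperproof}

\begin{proof}[Proof of Part~\ref{upper} of Theorem~\ref{main}]
By Propositions~\ref{slopes} and~\ref{embed}, $\Phi(V_o)$ is a $U_p$-stable subspace of $\Sp_{w,k}$ of dimension $m_w$, on which every eigenvalue has valuation at most $l(t)$. So the first $m_w$ slopes of $\NP_w$ are at most $l(t)$.

For the last assertion we may assume $\epsilon\le1$. Put $K=\max_i(t_i-t_{i+1}+1)$. Each $t_i-t_{i+1}+1$ lies in $[\epsilon K,K]$, and hence so does each average $(t_i-t_j+j-i)/(j-i)$. Therefore $d_t\ge(\epsilon K)^D$ and $l(t)\le LK$.

Next, $\zeta=\chi_i(\exp q)$ satisfies $\zeta^{p^{c_i-1}}=1$, so $(\zeta-1)^{p^{c_i-1}}\equiv0\pmod p$. Also $T_i(w)\equiv\zeta-1\pmod p$. With either meaning of $T_{(i)}$ we obtain $v(T_{(i)})\ge p^{1-c_{(i)}}$, and hence $p^{-j(\chi)}\le\prod_iv(T_{(i)})^i$. It follows that
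\[
\frac{l(t)}{m_w^{1/D}}\le\frac{L}{\epsilon h^{1/D}}\,p^{-j(\chi)/D}\le\frac{L}{\epsilon h^{1/D}}\prod_{i=1}^{n-1}v(T_{(i)})^{i/D}.
\]
So we may take $A_2=L/(\epsilon h^{1/D})$. The product is at most $\max_iv(T_{(i)})$ because the exponents $i/D$ sum to $1$.
\end{proof}

\begin{rem}
Ye notes that the hypothesis on conductors is a convenience. The same is true here: for arbitrary $\chi_i$ there are at least $hd_t\,p^{\sum_{i<j}(c_{ij}-1)}$ slopes that are at most $l(t)$. The sets $J_x$ are still groups, since $c_{ik}\le\max(c_{ij},c_{jk})$ and we may use $g_{ii}\bmod p$ in Lemma~\ref{group}. Only the formula for the character must change.

Choose a tree on $\{1,\dots,n\}$ that minimizes the sum of the $c_{ij}$ over its edges, and root it at $n$. For $i<n$, let $i'$ be the parent of $i$, and let $S_i$ consist of $i$ and its descendants. Minimality gives $c_{jk}\ge c_{ii'}$ for $j\in S_i$ and $k\notin S_i$. Let $\Delta_i(g)$ be the principal minor of $g\in J_x$ indexed by $S_i$; it is a unit, as in Lemma~\ref{group}. In the Cauchy--Binet expansion of $\Delta_i(gg')$, every term other than $\Delta_i(g)\Delta_i(g')$ has valuation greater than $c_{ii'}-1$. Indeed, each of its monomials contains an entry of $g$ and an entry of $g'$ having exactly one index in $S_i$, and the coordinates of $x$ cancel in the sum of the $\alpha_{jk}(x)$. So
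\[
\chi(g)=\prod_{i<n}(\chi_i\chi_{i'}^{-1})(\Delta_i(g))
\]
is a character of $J_x$. It restricts to $(\chi_1,\dots,\chi_n)$ on $T(\Z_p)$, is trivial on unipotent triangular matrices, is invariant under diagonal conjugation, and is given by a formula independent of $x$. The rest of Section~\ref{localg} applies unchanged.
\end{rem}

\end{document}
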